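\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Delta}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pluri-forms on threefolds with arbitrary singularities]{Pluri-forms on rationally connected threefolds with arbitrary singularities}
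\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ou traced the pluri-forms of a rationally connected threefold with $\Q$-factorial terminal singularities to the multiple fibers of a fibration over $\p^1$. We give a criterion for all normal projective rationally connected threefolds $X$. Non-zero pluri-forms exist if and only if, for some tower $X\rat S\rat\p^1$, a non-trivial non-negative combination of $K_X$ and of the saturated pull-backs of $K_S$ and $K_{\p^1}$ is effective. For log canonical varieties of any dimension, we show that one fibration is enough and that its orbifold base computes all pluri-forms. One fibration is not enough for threefolds with rational singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{pluri-form} on a normal complex projective variety $X$ is a global section of the reflexive hull $\Omega_X^{[\otimes m]}$ of $(\Omega^1_X)^{\otimes m}$, where $m>0$. On a smooth rationally connected variety every pluri-form is zero (see \cite[Cor. IV.3.8]{Kol96}). Part of this vanishing survives on singular varieties.

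\begin{thm}[{\cite[Thm. 3.3]{GKP14}, \cite[Thm. 5.1]{GKKP11}}]
Let $X$ be a projective rationally connected variety. If $X$ is factorial and canonical, then all its pluri-forms are zero. If $X$ is klt, then all its alternating pluri-forms are zero.
\end{thm}

Pluri-forms also vanish on klt Fano varieties, whose smooth locus is now known to be rationally connected (see \cite{Xu26} and \cite{CT26}). In general they do not vanish. Ou found their source for canonical surfaces in \cite{Ou14}, and then for terminal threefolds.

\begin{thm}[{\cite[Thm. 1.4]{Ou16}}]\label{ou}
A projective rationally connected threefold $X$ with $\Q$-factorial terminal singularities carries non-zero pluri-forms exactly when it admits a fibration $p:X\to\p^1$, with smooth rationally connected general fibers, such that $\sum_z(1-\frac1{m(p,z)})\geqslant2$. Here $m(p,z)$ is the least multiplicity of a component of $p^*z$. In that case
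\[H^0(X,\Omega_X^{[\otimes m]})\cong H^0\Big(\p^1,\sO_{\p^1}\Big(-2m+\sum_z\Big\lfloor m\Big(1-\frac1{m(p,z)}\Big)\Big\rfloor\Big)\Big).\]
\end{thm}

Canonical threefolds are treated only in part in \cite{Ou16}. In this paper we allow all normal singularities. Let $p:X\rat Z$ be a rational fibration with $\dim Z=d>0$. We write $K_p$ for the Weil divisor class of the saturation of $p^*\Omega_Z^d$ in $\Omega_X^{[d]}$. On a suitable model of $Z$, it is the sum of $p^*K_Z$ and the ramification divisor of $p$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a normal projective rationally connected threefold. Call \emph{tower divisor} any divisor
\[aK_X+bK_p+cK_q,\]
where $p:X\rat S$ is a rational fibration onto a surface, $q:X\rat\p^1$ is a rational fibration which factors through $p$, and $a,b,c$ are non-negative integers, not all zero. The following are equivalent.
\begin{enumerate}
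\item $X$ carries non-zero pluri-forms.
\item Some tower divisor is linearly equivalent to an effective divisor.
\item Some tower divisor is $\Q$-linearly equivalent to $\pi_*P+N$, where $\pi:Y\to X$ is a resolution, $P$ is a nef $\Q$-divisor on $Y$ and $N\geqslant0$.
\end{enumerate}
Moreover, if $L$ is a Weil divisor such that $\sO_X(L)$ embeds in $\Omega_X^{[\otimes m]}$ for some $m>0$, then $D-kL$ is linearly equivalent to an effective divisor for some tower divisor $D$ and some integer $k>0$.
\end{thm}

Thus, if $X$ has a non-zero pluri-form, it has one of the shape
\[h\,(\mathrm df_1\wedge \mathrm df_2\wedge \mathrm df_3)^{\otimes a}\otimes(\mathrm df_1\wedge \mathrm df_2)^{\otimes b}\otimes(\mathrm df_1)^{\otimes c},\qquad h,f_1,f_2,f_3\in\C(X).\]
The inequality of Theorem \ref{ou} is condition (2) in the case where $a=b=0$ and $q$ is a morphism. Condition (3) holds for instance when $K_X$ is $\Q$-Cartier and nef, however bad the singularities are.

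For log canonical singularities we can keep a single fibration, a numerical condition and a formula, in every dimension. The orbifold base $(Z,\D)$ of $p$ is a log smooth pair with $\D=\sum_D(1-\frac1{m(p,D)})D$. It is defined in \S\ref{sheaves}, together with its sheaves of pluri-forms.

\begin{thm}\label{lc}
Let $X$ be a normal projective variety such that $(X,B)$ is log canonical for some $\Q$-divisor $B\geqslant0$. Then there is a rational fibration $p:X\rat Z$, with rationally connected general fibers and orbifold base $(Z,\D)$, such that $K_Z+\D$ is pseudo-effective and
\[p^*:H^0\big(Z,\Omega^{[\otimes m]}_{(Z,\D)}\big)\longrightarrow H^0\big(X,\Omega_X^{[\otimes m]}\big)\]
is an isomorphism for all $m>0$.
\end{thm}

For $Z=\p^1$ this is the formula of Theorem \ref{ou}. The map $p$ need not be regular (Example \ref{cone}). By non-vanishing for $(Z,\D)$, the variety $X$ carries non-zero pluri-forms if and only if $\dim Z>0$. Non-vanishing is classical for $\dim Z\leqslant3$ (see \cite{KMM94}). In higher dimension it follows from the recent preprint \cite{Ope26} and \cite[Thm. 1.4]{Has18}. None of our numbered statements depends on that preprint.

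With no restriction on either the dimension or the singularities, we characterize the existence of pluri-forms up to a bounded twist.

\begin{thm}\label{numerical}
Let $X$ be a normal projective variety of positive dimension. The following are equivalent.
\begin{enumerate}
\item For some ample divisor $A$, we have $H^0(X,\Omega_X^{[\otimes m]}\otimes\sO_X(A))\neq\{0\}$ for infinitely many $m$.
\item There are rational fibrations $p_1,\dots,p_k$ on $X$, $k\geqslant1$, with rationally connected general fibers and bases of positive dimension, and real numbers $c_i>0$, such that $\sum c_iK_{p_i}$ is pseudo-effective.
\end{enumerate}
In particular, \textup{(2)} holds whenever $X$ carries non-zero pluri-forms.
\end{thm}

Two examples mark the limits of these statements. Example \ref{two-terms} is a rational threefold with rational singularities which carries non-zero pluri-forms, although no $K_p$ is pseudo-effective. So Theorem \ref{lc} fails without log canonicity, and Theorem \ref{main} needs more than one term. Example \ref{sixfold} is a rational sixfold with pseudo-effective canonical divisor and no non-zero pluri-form. So the twist in Theorem \ref{numerical} cannot be removed. We do not know whether it can be removed in dimension three, nor whether Theorem \ref{main} has an analogue with longer towers in higher dimension.

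Theorems \ref{lc} and \ref{numerical} rest on the positivity theorems of Campana and P\u aun \cite{CP19}. For log smooth pairs, the fibration in Theorem \ref{lc} corresponds to Campana's slope rational quotient \cite[Thm. 1.5]{Cam16}. To reach singular varieties, we control poles along exceptional divisors, as \cite{GKKP11} does for alternating forms. This is the subject of \S\ref{orbifolds}. Theorem \ref{numerical} is proved in \S\ref{twisted}. For smooth $X$ it follows from the criterion for rational connectedness in \cite{CDP15}.

The proof of Theorem \ref{main} has three steps. Following Bogomolov \cite{Bog78}, we first replace a tensor by the determinants of its instability flag. The main difficulty is that this flag may define transcendental foliations. In the second step, the minimal model program for foliations bounds their canonical divisors from below by nef divisors, and we show in \S\ref{nef} that every nef divisor becomes $\Q$-effective after adding suitable divisors $K_p$. In the last step, we rearrange the fibrations so obtained into one tower.

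\section{Preliminaries}

We work over $\C$ and follow \cite{KM98} for the minimal model program (MMP). Varieties are normal and projective, except for open subsets and total spaces of bundles. An open subset is \emph{big} if its complement has codimension at least $2$. Determinants of torsion-free sheaves are viewed as Weil divisor classes. For Weil $\Q$-divisors, we write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor.

A Weil $\R$-divisor $D$ on $X$ is \emph{pseudo-effective} if, for $A$ ample and all $\varepsilon>0$, the divisor $D+\varepsilon A$ is $\R$-linearly equivalent to an effective divisor. Fix a resolution $\pi:Y\to X$. Let $\Mov(X)$ be the cone of movable curve classes on $Y$ which have degree zero on all $\pi$-exceptional divisors. Weil divisors on $X$ have well defined degrees on these classes. By duality of cones, and because $\pi^*A$ is big, $D$ is pseudo-effective if and only if it is non-negative on $\Mov(X)$. For slopes with respect to movable classes, and their additivity under tensor products, see \cite{GKP16}. Normal varieties are discussed in \cite{JLR26}.

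\subsection{Reflexive sheaves and rational fibrations}\label{sheaves}

A \emph{rational tensor} of degree $m$ on $X$ is a rational section of $\Omega_X^{[\otimes m]}$. Let $D$ be a prime divisor, given by $x_1=0$ in local coordinates at a general point. Let $r\in\mathbb Z_{>0}\cup\{\infty\}$. A rational tensor is \emph{$r$-regular along $D$} if it is a combination, with regular coefficients, of the tensors
\[x_1^{-\lfloor k(1-1/r)\rfloor}\,\mathrm dx_{i_1}\otimes\dots\otimes \mathrm dx_{i_m},\qquad k=\#\{j\mid i_j=1\}.\]
For finite $r$, this means that it becomes regular on the cover $x_1=u^r$. For $r=\infty$, it means that it lies in $\Omega^1_X(\log D)^{\otimes m}$, and we call it \emph{logarithmic along $D$}. The condition gets weaker as $r$ grows.

A \emph{standard boundary} is a finite sum $\D=\sum(1-\frac1{r_D})D$ with $r_D\in\mathbb Z_{>0}\cup\{\infty\}$. We write $\Omega^{[\otimes m]}_{(X,\D)}$ for the reflexive sheaf of rational tensors which are $r_D$-regular along every prime divisor $D$. Here $r_D=1$ if $D$ is not a component of $\D$.

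A \emph{rational fibration} is a dominant rational map $p:X\rat Z$ such that $\C(Z)$ is algebraically closed in $\C(X)$. Birational maps are allowed. Its fibers are those of a resolution of $p$. Let $\sN_p\subseteq\Omega_X^{[1]}$ be the saturation of the image of $p^*\Omega_Z^1$, so that $K_p=\det\sN_p$. Subsheaves of the form $\sN_p$ will be called \emph{algebraic}. Since $\sO_X(K_p)\subseteq\Omega_X^{[\otimes\dim Z]}$, we have the following.

\begin{lemma}\label{easy}
Let $p_1,\dots,p_k$, $k\geqslant1$, be rational fibrations on $X$ with bases of positive dimension. If $\sum c_iK_{p_i}\succeq0$ for some rational numbers $c_i>0$, then $X$ carries non-zero pluri-forms.\qed
\end{lemma}

We say that $Z$ is \emph{adapted} to $p$ if each prime divisor of $X$ dominates either $Z$ or a prime divisor of $Z$. On a given model only finitely many prime divisors of $X$ violate this, and their valuations restrict to divisorial valuations of $\C(Z)$. Hence all sufficiently high models of $Z$ are adapted. On an adapted model, $p^*$ is defined for Weil divisors and preserves $\preceq$.

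Suppose that a prime divisor $F\subseteq X$ dominates a prime divisor $D\subseteq Z$, and has coefficient $e_F$ in $p^*D$. At a general point of $F$, the map $p$ is given in analytic coordinates by $(u_1^{e_F},u_2,\dots,u_d)$. This proves the next lemma. It also shows that $K_p=p^*K_Z+\sum(e_F-1)F$ when $Z$ is adapted.

\begin{lemma}\label{local}
Let $\tau$ be a rational tensor on $Z$. Then $p^*\tau$ is regular along $F$ if and only if $\tau$ is $e_F$-regular along $D$. It is logarithmic along $F$ if and only if $\tau$ is logarithmic along $D$.\qed
\end{lemma}

\begin{defn}
Assume that $Z$ is adapted. For a prime divisor $D\subseteq Z$, let $m(p,D)$ be the minimum of $e_F$ over the prime divisors $F\subseteq X$ which dominate $D$, and $\infty$ if there is none. Put $\D=\sum(1-\frac1{m(p,D)})D$. If $Z$ is smooth and $\D$ has simple normal crossing (snc) support, we call $(Z,\D)$ an \emph{orbifold base} of $p$.
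\end{defn}

This notion is due to Campana (see \cite{Cam16}). An orbifold base exists: on a log resolution of an adapted model and its boundary, the new divisors all have $m(p,D)=\infty$. Note that $p^*(K_Z+\D)\preceq K_p$.

\begin{lemma}\label{pullback}
Assume that $Z$ is adapted to $p$. Let $\sN'\subseteq\Omega_Z^{[1]}$ be saturated, and let $\sN\subseteq\sN_p$ be the saturation of its pull-back. Then
\[p^*\det\sN'\preceq\det\sN\qquad\text{and}\qquad p^*(K_Z-\det\sN')\preceq K_p-\det\sN.\]
In particular, $p^*K_q\preceq K_{q\circ p}$ for every rational fibration $q$ on $Z$.
\end{lemma}

\begin{proof}
As $Z$ is adapted, $p$ sends a big open subset of $X$ into the locus where $Z$ is smooth and $\sN'$ is a subbundle. There we have morphisms $p^*\sN'\to\sN$ and $p^*(\Omega_Z^1/\sN')\to\sN_p/\sN$. Both are generically isomorphisms, and we take determinants.
\end{proof}

\subsection{Foliations and their minimal models}

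A \emph{foliation} is a saturated subsheaf $\sG\subseteq T_X$ which is closed under the Lie bracket. Its canonical divisor is $K_\sG=-\det\sG=K_X-\det\sN$, where $\sN\subseteq\Omega^{[1]}_X$ is its conormal sheaf.

\begin{thm}[{\cite[Thm. 1.1 and Thm. 1.3]{CP19}}]\label{cp}
Let $Y$ be smooth and let $\alpha$ be a movable class on $Y$.
\begin{enumerate}
\item A foliation $\sG$ with $\mu_\alpha^{min}(\sG)>0$ is the relative tangent sheaf of a rational fibration with rationally connected general fibers.
\item Let $B$ be a $\Q$-divisor with snc support and coefficients in $[0,1]$, such that $K_Y+B$ is pseudo-effective. Let $\gamma$ be an adapted Kawamata cover and let $\gamma^*\Omega^1(Y,B)$ be the orbifold cotangent bundle. Then every quotient of a tensor power of this bundle has non-negative degree on $\gamma^*\alpha$.
\end{enumerate}
\end{thm}

The bundle in (2) has determinant $\gamma^*(K_Y+B)$. Over a general point of a component $\{x_1=0\}$ of $B$ with coefficient $b$, it is generated by the pull-backs of $x_1^{-b}\mathrm dx_1,\mathrm dx_2,\dots,\mathrm dx_n$.

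If $K_\sG\cdot\alpha<0$, then the maximal destabilizing subsheaf $\sH$ of $\sG$ has positive slope. It is a foliation, since $\bigwedge^2\sH\to\sG/\sH$ vanishes for slope reasons. So (1) applies to $\sH$.

A foliation is \emph{purely transcendental} if no subvariety of positive dimension through a very general point is tangent to it. By the preceding remark, its canonical divisor is then pseudo-effective on every birational model. Every foliation is the pull-back, by a rational fibration, of a purely transcendental foliation, possibly of rank zero (see \cite[\S2.3]{LPT18}).

\begin{thm}\label{folmmp}
Let $Z$ be smooth of dimension at most $3$. Let $\sG$ be a purely transcendental foliation on $Z$ with $0<\operatorname{rank}\sG<\dim Z$. Then there are a birational morphism $\mu:W\to Z$ from a smooth variety and a nef $\Q$-divisor $P$ on $W$ such that $\mu_*P\preceq K_\sG$.
\end{thm}

\begin{proof}
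On a surface, take the positive part of the Zariski decomposition of $K_\sG$. On a threefold, there is a projective birational morphism $Z_1\to Z$, with $Z_1$ $\Q$-factorial and klt, such that the induced foliation $\sG_1$ has simple singularities. This is \cite{Can04} in rank two, where $Z_1$ is smooth, and \cite{MP13} in rank one. Since $K_{\sG_1}$ is pseudo-effective, $\sG_1$ has a minimal model, by \cite{CS21} in rank two and by \cite{CS20}, after McQuillan, in rank one. That is, there is a $K_{\sG_1}$-negative birational contraction $Z_1\rat Z_2$ such that $K_{\sG_2}$ is nef. Let $W$ be a common resolution, and let $P$ be the pull-back of $K_{\sG_2}$. The pull-back of $K_{\sG_1}$ is the sum of $P$ and an effective divisor. We push this relation forward to $Z$.
\end{proof}

\subsection{Examples}

Let $M$ be a line bundle on a smooth variety $Y$, and let $q:\Tot(M)\to Y$ be its total space. The cotangent bundle of $\Tot(M)$ is an extension of $q^*M^{-1}$ by $q^*\Omega^1_Y$, and $q_*\sO=\bigoplus_{j\geqslant0}M^{-j}$. Hence, if $\Tot(M)$ carries a non-zero pluri-form, then
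\begin{equation}\label{tot}
H^0\big(Y,(\Omega^1_Y)^{\otimes a}\otimes M^{-b}\big)\neq\{0\}\quad\text{for some }a,b\geqslant0\text{ with }a+b>0.
\end{equation}

The first example shows that the fibration of Theorem \ref{lc} cannot in general be obtained from rational curves in the smooth locus.

\begin{exmp}\label{cone}
Let $\omega$ be a primitive cube root of unity and let $A=(\C/\mathbb Z[\omega])^2$. The group $G=\langle\omega\rangle$ acts by scalars, and $A/G$ is rational. Let $M$ be an ample $G$-linearized line bundle, and let $X$ be the quotient by $G$ of the projective cone $\Tot(M)\cup\{\text{vertex}\}$. The quotient map is \'etale in codimension $1$. So $X$ is a log canonical rationally connected threefold. The filtration above shows that its pluri-forms are the pull-backs of the invariant pluri-forms of $A$. All fibers of $X\rat A/G$ pass through the vertex. The smooth locus of $X$ contains no complete rational curve, because such a curve would lift to $\Tot(M)$.
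\end{exmp}

\begin{const}\label{const}
Let $Y$ be smooth, let $L$ be a divisor on $Y$, and put $M=K_Y-L$. We construct a variety $X$, a point $x\in X$ with smooth complement, and a morphism $q:X\setminus\{x\}\to Y$, such that $K_X\sim q^*L$ and $\Tot(M)$ is an open subset of $X$.

Complete $\Tot(M)$ to a $\p^1$-bundle $q:V\to Y$, with zero section $E_0$ and section at infinity $E$. Then $E_0\sim E+q^*M$ and $K_V\sim-2E+q^*L$. Choose a smooth divisor $B\subseteq Y$ such that $2M+B$ and $4M+B$ are very ample. Let $t$ and $w$ be local equations of $q^*B$ and $E$, and let $\widetilde V$ be the blow-up of the ideal $(t,w^2)$. Write $G$ for the reduced exceptional divisor, and $\widetilde E$, $\widetilde B$ for the strict transforms of $E$, $q^*B$. The charts $t=w^2u$ and $w^2=tv$ show that $\widetilde V$ is normal and smooth outside $\widetilde E$, and that $\widetilde B\cap\widetilde E=\emptyset$. The total transforms of $E$ and $q^*B$ are $\widetilde E+G$ and $\widetilde B+2G$, and $G$ has discrepancy $2$. Hence $K_{\widetilde V}\sim-2\widetilde E+q^*L$. Consider
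\begin{align*}
H_1&=2E_0+\widetilde B\sim2\widetilde E+q^*(2M+B),\\
H_2&=H_1+2E_0\sim4\widetilde E+2G+q^*(4M+B).
\end{align*}
Since $E_0\cup\widetilde B$ is disjoint from $\widetilde E$, the system $|H_1|$ is basepoint-free. So is $|H_2|$, since $E_0$ is disjoint from $\widetilde E\cup G$. Both are trivial on $\widetilde E$. An $H_1$-trivial curve outside $\widetilde E$ is a fiber of $\widetilde B\to B$, and $H_2$ is positive on it. Thus a multiple of $H_1+H_2$ contracts $\widetilde E$ to a point and is an isomorphism elsewhere. Its image is $X$.
\end{const}

\begin{exmp}\label{two-terms}
Apply Construction \ref{const} to $Y=\p^1$, with $\deg L=\deg M=-1$ and $B$ a set of five points. Then $E_0^2=-1$, and the special fibers of $\widetilde V$ are $\widetilde B_i+2G_i$, with $\widetilde B_i^2=-2$ and $\widetilde B_i\cdot G_i=1$. Blow up two general points on each $\widetilde B_i$. Let $C_i$ be the sum of the two exceptional curves, and let $B_i$ be the strict transform of $\widetilde B_i$, a $(-4)$-curve. Let $S$ be the surface obtained by contracting $\widetilde E$ and the $B_i$.

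The point $x$ is resolved by a rational $(-4)$-curve meeting five disjoint $(-2)$-curves. Its fundamental cycle has coefficient $2$ on the central curve and $1$ on the others, hence arithmetic genus $0$. So $S$ has rational singularities, and it is projective and $\Q$-factorial (see \cite{Art62}).

Let $f$ be the class of a fiber. On $S$ we have $f\sim2G_i+C_i$ for each $i$, and
\[K_S\sim-f+\sum C_i,\qquad K_q\sim-2f+\sum G_i.\]
Therefore $K_S+2K_q\sim0$, and $H^0(S,\Omega_S^{[\otimes4]})\neq\{0\}$. On the blown-up surface, put
\[\alpha_1=2E_0+\sum(B_i+C_i),\qquad\alpha_2=4E_0+\sum B_i.\]
These divisors are non-negative on their components, hence nef. They are orthogonal to $\widetilde E$ and to the $B_i$, so they belong to $\Mov(S)$. We find
\[K_S\cdot\alpha_1=-2,\qquad(K_S-K_q)\cdot\alpha_1=-3,\qquad K_q\cdot\alpha_2=-3.\]
A subsheaf of rank one of $\Omega_S^{[1]}$ embeds in $\sO_S(K_q)$ or in $\sO_S(K_S-K_q)$. So every non-zero subsheaf of $\Omega^{[1]}_S$ has negative degree on $\alpha_1$ or on $\alpha_2$.

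The rational threefold $X=S\times\p^1$ has rational singularities and carries non-zero pluri-forms. Suppose that a saturated subsheaf $0\neq\sN\subseteq\Omega_X^{[1]}$ has pseudo-effective determinant. On a general curve $\{s\}\times\p^1$, it is a subbundle of non-negative degree of $\sO^{\oplus2}\oplus\sO(-2)$. Hence it lies in the pull-back of $\Omega_S^{[1]}$. Its restriction to a general $S\times\{t\}$ is non-negative on $\alpha_1$ and $\alpha_2$, a contradiction. Thus neither $K_p$ nor $K_Z+\D$ is pseudo-effective, for any rational fibration $p:X\rat Z$ with $\dim Z>0$.
\end{exmp}

The last example uses an irrational nef ray on an abelian variety, in the spirit of Cutkosky's examples \cite{Cut86}.

\begin{exmp}\label{sixfold}
Let $A=(\C/\mathbb Z[\omega])^3$, and let $G=\langle-\omega\rangle$ act by scalars. A resolution $Z$ of $A/G$ is rational (see \cite{OT15}). A real symmetric $3\times3$ matrix defines a $G$-invariant class in $N^1(A)_\R$. This class is nef if the matrix is positive semi-definite, and it is not pseudo-effective otherwise.

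Identify $\Q^3$ with $k=\Q(\sqrt[3]2)$. For $x\in k\otimes\R=\R\times\C$, let $h_x$ be the class of the form $(y,z)\mapsto\operatorname{Tr}(xyz)$. It is pseudo-effective exactly when $x\in\R_{\geqslant0}\times\{0\}$. This ray contains no non-zero element of $k$. Choose a $\Q$-basis $x_1,x_2,x_3$ of $k$ such that some convex combination $\sum t_ix_i$ lies on the ray. After multiplying the basis by an integer, each $h_{x_i}$ comes from a line bundle on $A/G$. Let $L_i$ be its pull-back to $Z$. Then $\sum t_iL_i$ is nef.

Let $g:Y=\p(L_1\oplus L_2\oplus L_3)\to Z$, with tautological class $\xi$ and coordinate divisors $D_i\sim\xi-g^*L_i$. The class $\xi\equiv\sum t_i(D_i+g^*L_i)$ is pseudo-effective. Construction \ref{const} with $L=\xi$ gives a rational sixfold $X$, smooth outside one point, with $K_X$ pseudo-effective.

Suppose that $X$ carries a non-zero pluri-form. Then \eqref{tot} holds with $-M=4\xi-g^*(K_Z+\sum L_i)$, and $b>0$ because $Y$ is smooth and rational. The bundle $\Omega^1_Y(\log\sum D_i)$ contains $\Omega_Y^1$, and it is an extension of a trivial bundle by $g^*\Omega^1_Z$. Pushing forward, we obtain a non-zero section of
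\[(\Omega^1_Z)^{\otimes a'}\otimes\sO_Z\Big(-bK_Z+\sum(n_i-b)L_i\Big),\qquad a'\geqslant0,\quad\sum n_i=4b.\]
Now $A\to A/G$ is \'etale outside a finite set, and $\Omega_A^1$ is trivial. So $h_x$ is an effective class for $x=\sum(n_i-b)x_i\in k$. But $x\neq0$, since $\sum(n_i-b)=b$. This is a contradiction.
\end{exmp}

\section{Fibrations over orbifolds}\label{orbifolds}

In this section we prove Theorem \ref{lc}. Both parts of the argument use the following estimate.

\begin{lemma}\label{slope}
Let $(V,B)$ be a log canonical pair and let $\D\leqslant B$ be a standard boundary. Let $V\to T$ be a surjective morphism with connected fibers, whose general fiber $F$ has dimension $d>0$. Assume that $-(K_V+B)|_F$ is ample or numerically trivial. If $L$ is a Weil divisor and $\sO_V(L)$ embeds in $\Omega^{[\otimes m]}_{(V,\D)}$ for some $m\geqslant0$, then $L|_F\cdot A^{d-1}\leqslant0$ for every ample divisor $A$ on $F$.
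\end{lemma}

\begin{proof}
The conormal bundle of $F$ is trivial. So, on a big open subset of $F$, the restriction of $\Omega^{[\otimes m]}_{(V,\D)}$ has a filtration whose graded pieces are direct sums of sheaves $\Omega^{[\otimes j]}_{(F,\D|_F)}$. We may therefore assume that $V=F$. Adding to $B$ a general $\Q$-divisor $\Q$-linearly equivalent to $-(K_V+B)$ in the ample case, we may also assume that $K_V+B\equiv0$.

Let $\mu:W\to V$ be a log resolution. Let $B_W$ be the sum of $\mu_*^{-1}B$ and the reduced exceptional divisor. Then $K_W+B_W$ is numerically equivalent to an effective exceptional divisor. So it is pseudo-effective, and it has degree zero on $\alpha=(\mu^*A)^{d-1}$. By Theorem \ref{cp}(2), every subsheaf of $(\gamma^*\Omega^1(W,B_W))^{\otimes m}$ has non-positive degree on $\gamma^*\alpha$. Since $\D\leqslant B$, one such subsheaf is $\gamma^*\sO_W(\mu_*^{-1}L-E)$, for a sufficiently large exceptional divisor $E$. As $E\cdot\alpha=0$, the lemma follows.
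\end{proof}

\subsection{Poles along exceptional divisors}

\begin{lemma}\label{step}
Let $\varphi:V\to V'$ be a birational morphism. Let $(V,E+B)$ be a $\Q$-factorial dlt pair, where $B\geqslant0$ and $E$ is a reduced divisor containing all $\varphi$-exceptional divisors. Assume that $-(K_V+E+B)$ is ample or numerically trivial over $V'$. Then a section of $\Omega^{[\otimes m]}_{(V,E)}$ defined outside the $\varphi$-exceptional divisors extends to $V$.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a section, and let $P\geqslant0$ be its divisor of poles as a section of $\Omega^{[\otimes m]}_{(V,E)}$. The divisor of poles of $\sigma^{\otimes k}$ is $kP$, so we may assume that $P$ is Cartier. Suppose that $P\neq0$.

Let $n=\dim V$ and $e=\dim\varphi(\operatorname{Supp}P)\leqslant n-2$. Let $H$ and $A$ be very ample on $V'$ and $V$. On a general surface of class $(\varphi^*H)^e\cdot A^{n-2-e}$, the divisor $P$ is non-zero and contracted. Hence $P^2\cdot(\varphi^*H)^e\cdot A^{n-2-e}<0$. So there is a component $S$ of $P$, with $\dim\varphi(S)=e$, such that
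\begin{equation}\label{neg}
P|_F\cdot A^{\dim F-1}<0,
\end{equation}
where $F$ is a general fiber of the Stein factorization of $\varphi|_S$. By adjunction, $S$ is normal and $(S,\Diff_S(E-S+B))$ is log canonical. Put $\D_S=\Diff_S(E-S)\leqslant\Diff_S(E-S+B)$.

On the snc locus of $(V,E)$ we have the residue sequence
\[0\to\Omega^1_S(\log\D_S)\to\Omega_V^1(\log E)|_S\to\sO_S\to0.\]
View $\sigma$ as a section of $\Omega^{[\otimes m]}_{(V,E)}\otimes\sO_V(P)$. Its restriction to $S$ is non-zero. For $J\subseteq\{1,\dots,m\}$, let $\tau_J$ be obtained from $\sigma|_S$ by applying the residue to the factors outside $J$. Choose $J$ minimal with $\tau_J\neq0$, and let $j=\#J$. All further residues of $\tau_J$ vanish. So $\tau_J$ is a section of $\Omega^1_S(\log\D_S)^{\otimes j}\otimes\sO_S(P)$ on the snc locus.

Let $Q\subseteq S$ be a prime divisor outside the snc locus. Near its generic point, $E=S$ and $(V,S)$ is plt. Let $\nu:\widetilde V\to V$ be the local index one cover of $S$, and let $\widetilde S=\nu^*S$. The map $\nu$ is \'etale in codimension $1$, so $(\widetilde V,\widetilde S)$ is plt and $\widetilde S$ is a normal Cartier divisor (see \cite[Prop. 5.20 and Prop. 5.51]{KM98}). Hence $\widetilde S$ and $\widetilde V$ are smooth over the generic point of $Q$. Since $K_{\widetilde S}=\nu^*(K_S+\D_S)$, the coefficient of $Q$ in $\D_S$ is $1-\frac1r$, where $r$ is the ramification index of $\widetilde S\to S$ over $Q$. The tensor $\nu^*\sigma$ is a section of $\Omega^{[\otimes m]}_{(\widetilde V,\widetilde S)}\otimes\sO(\nu^*P)$, and residues commute with $\nu^*$. So the pull-back of $\tau_J$ to $\widetilde S$ is regular. In other words, $\tau_J$ is $r$-regular along $Q$.

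Thus $\D_S$ is a standard boundary, and $\tau_J$ embeds $\sO_S(-P)$ in $\Omega^{[\otimes j]}_{(S,\D_S)}$. Lemma \ref{slope} now contradicts \eqref{neg}.
\end{proof}

\begin{prop}\label{basic}
Let $X$ be as in Theorem \ref{lc}. Let $p:X\rat Z$ be a rational fibration with orbifold base $(Z,\D)$, and let $\tau$ be a rational tensor of degree $m$ on $Z$. Then $p^*\tau$ is a pluri-form on $X$ if and only if $\tau\in H^0(Z,\Omega^{[\otimes m]}_{(Z,\D)})$.
\end{prop}

\begin{proof}
The tensor $\sigma=p^*\tau$ is regular along the divisors which dominate $Z$. By Lemma \ref{local}, it is a pluri-form if and only if $\tau$ is $m(p,D)$-regular along all $D$ with $m(p,D)<\infty$. It remains to show that $\tau$ is then logarithmic along every prime divisor of $Z$.

Let $Y\to X$ be a log resolution of $(X,B)$ on which $p$ is a morphism. Let $E$ be the reduced exceptional divisor and $B_Y$ the strict transform of $B$. Over $X$, the divisor $K_Y+E+B_Y$ is $\Q$-linearly equivalent to an effective exceptional divisor. By \cite[Thm. 3.4]{Bir12}, its MMP over $X$ with ample scaling ends with a $\Q$-factorial dlt model $Y'$ on which it is trivial over $X$. By Lemma \ref{step}, $\sigma$ is logarithmic along the exceptional divisors of $Y'\to X$.

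We now go back through the MMP. Flips change nothing in codimension $1$, and Lemma \ref{step} applies to each divisorial contraction. Hence $\sigma\in H^0(Y,\Omega^1_Y(\log E)^{\otimes m})$. Every prime divisor of $Z$ is dominated by a prime divisor of $Y$, so we conclude by Lemma \ref{local}.
\end{proof}

\subsection{The case of log canonical varieties}

\begin{prop}\label{reduce}
Let $Z$ be smooth and let $\D$ be a standard boundary with snc support. Assume that $K_Z+\D$ is not pseudo-effective. Then there is a rational fibration $r:Z\rat Z'$, with rationally connected general fibers of positive dimension, such that for all $m>0$ every global section of $\Omega^{[\otimes m]}_{(Z,\D)}$ is the pull-back of a rational tensor on $Z'$.
\end{prop}

\begin{proof}
Let $\sigma$ range over all these sections. Let $\sG_0\subseteq T_Z$ be the sheaf of vector fields $\xi$ whose contraction with each factor of each $\sigma$ is zero. For such $\xi$, the Lie derivative satisfies $\mathcal L_{h\xi}\sigma=h\mathcal L_\xi\sigma$. So
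\[\sG=\{\xi\in\sG_0\mid\mathcal L_\xi\sigma=0\text{ for all }\sigma\}\]
is a saturated subsheaf. It is a foliation, because $\mathcal L_{[\xi,\eta]}=[\mathcal L_\xi,\mathcal L_\eta]$, and $\iota_{[\xi,\eta]}=[\mathcal L_\xi,\iota_\eta]$ for each contraction $\iota$. We claim that $K_\sG$ is negative on a movable class.

By \cite{BCHM10}, a $(K_Z+\D)$-MMP with scaling ends with a dlt pair $(V,\D_V)$ and a Mori fibration $V\to T$. Each $\sigma$ is a section of $\Omega^{[\otimes m]}_{(V,\D_V)}$. Let $C$ be a general complete intersection curve in a general fiber. It lies in any given big open subset of $V$. In particular, it lifts isomorphically to a movable curve on $Z$.

Over the big open subset where $V$ and $\operatorname{Supp}\D_V$ are smooth, form the root stack $\mathcal V$ of order $r_D$ along each component $D$ with $r_D<\infty$. Let $\sT$ be its tangent bundle, logarithmic along the other components. The sections of $(\sT^*)^{\otimes j}$ are those of $\Omega^{[\otimes j]}_{(V,\D_V)}$. Let $\widetilde\sG\subseteq\widetilde\sG_0\subseteq\sT$ be the saturated subsheaves induced by $\sG$ and $\sG_0$.

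Contractions with finitely many $\sigma$ embed $\sT/\widetilde\sG_0$ in a direct sum of tensor powers of $\sT^*$. Lie derivatives do the same for $\widetilde\sG_0/\widetilde\sG$, since logarithmic vector fields preserve logarithmic tensors. Hence $\det(\sT/\widetilde\sG)$ embeds in a tensor power of $\sT^*$. A power of this line bundle comes from $V$, so it has non-positive degree on $C$ by Lemma \ref{slope}. Moreover, $\widetilde\sG$ maps to the pull-back of $\sG$, and this map is generically an isomorphism. Therefore
\[-K_\sG\cdot C\geqslant\det\widetilde\sG\cdot C\geqslant\det\sT\cdot C=-(K_V+\D_V)\cdot C>0.\]
This proves the claim.

By Theorem \ref{cp}(1) and the remark following it, $\sG$ contains the relative tangent sheaf of a rational fibration $r:Z\rat Z'$ with rationally connected general fibers of positive dimension. Let $z_1,\dots,z_e$ be a transcendence basis of $\C(Z')$. The vanishing of the contractions gives $\sigma=\sum h_I\,\mathrm dz_{i_1}\otimes\dots\otimes \mathrm dz_{i_m}$. The vanishing of the Lie derivatives shows that each $h_I$ is constant on general fibers. Hence $h_I\in\C(Z')$.
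\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
Consider the rational fibrations $p:X\rat Z$, with rationally connected general fibers, such that every pluri-form on $X$ is the pull-back of a rational tensor on $Z$. The identity is one of them. Choose one with $\dim Z$ minimal, and take an orbifold base $(Z,\D)$. Proposition \ref{basic} gives the isomorphisms.

Suppose that $K_Z+\D$ is not pseudo-effective, and let $r$ be given by Proposition \ref{reduce}. The general fibers of $r\circ p$ are rationally connected by \cite{GHS03}, and all pluri-forms on $X$ come from $Z'$. This contradicts the minimality of $\dim Z$.
\end{proof}

\section{Movable curves, Mori fibrations and pluri-forms}

\subsection{Twisted pluri-forms on normal varieties}\label{twisted}

\begin{proof}[Proof of Theorem \ref{numerical}]
Let $n=\dim X$ and fix a resolution $\pi:Y\to X$. Let $\mathsf N$ be the quotient of $N^1(Y)_\R$ by the span of the exceptional divisors. The pseudo-effective classes of $X$ form a closed convex cone $\mathsf P\subseteq\mathsf N$, dual to $\Mov(X)$. Ample divisors lie in its interior. Let $\Sigma\subseteq\mathsf N$ be the set of classes $K_p$, for the fibrations $p$ allowed in (2).

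Assume (1), and let $\alpha\in\Mov(X)$. For infinitely many $m$, the bundle $(\Omega_Y^1)^{\otimes m}$ contains a line bundle of the form $\sO_Y(-\pi^*A-E_m)$, with $E_m$ exceptional. So $-A\cdot\alpha\leqslant m\,\mu_\alpha^{max}(\Omega^1_Y)$, and $\mu_\alpha^{max}(\Omega_Y^1)\geqslant0$. Let $\sG\subsetneq T_Y$ be the part of the Harder--Narasimhan filtration with positive slopes; it may be zero. It is a foliation, since $\bigwedge^2\sG\to T_Y/\sG$ vanishes for slope reasons. By Theorem \ref{cp}(1), it defines a fibration $p$ with $K_p\in\Sigma$. We have $K_p\cdot\alpha=-\det(T_Y/\sG)\cdot\alpha\geqslant0$.

It follows that $\operatorname{Conv}(\Sigma)+\varepsilon A$ meets $\mathsf P$ for every $\varepsilon>0$. Otherwise a separating hyperplane would give a non-zero $\alpha\in\Mov(X)$ with $K_p\cdot\alpha\leqslant-\varepsilon A\cdot\alpha<0$ for all $K_p\in\Sigma$. By Carath\'eodory's theorem, we obtain convex combinations with a fixed number of terms such that
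\begin{equation}\label{conv}
\sum_{i=0}^{\dim\mathsf N}\lambda_{i,\varepsilon}K_{p_{i,\varepsilon}}+\varepsilon A\in\mathsf P.
\end{equation}

Choose $c>0$ such that $(\Omega_X^{[d]})^*\otimes\sO_X(cA)$ is globally generated for all $d$. Then $cA-K_p$ is linearly equivalent to an effective integral divisor $D_p$, for every $p$. Intersecting \eqref{conv} with $A^{n-1}$ gives
\[\sum_i\lambda_{i,\varepsilon}D_{p_{i,\varepsilon}}\cdot A^{n-1}\leqslant(c+\varepsilon)A^n.\]
Let $\varepsilon$ tend to $0$ along a sequence such that each $\lambda_{i,\varepsilon}$ has a limit $\lambda_i$. If $\lambda_i>0$, the divisors $D_{p_{i,\varepsilon}}$ have bounded degree. They and their strict transforms form bounded families, so we may assume that the class $K_{p_{i,\varepsilon}}=K_{p_i}$ is constant in $\mathsf N$. If $\lambda_i=0$, we replace $K_{p_{i,\varepsilon}}$ by $cA$, which preserves \eqref{conv}. In the limit, $\sum_{\lambda_i>0}\lambda_iK_{p_i}\in\mathsf P$. This is (2).

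Assume (2). There is a divisor $H$ on $Y$ such that $M+H$ has a non-zero section for every big divisor $M$ (see \cite[Cor. 11.2.13]{Laz04}). Put $L_l=\sum\lfloor lc_i\rfloor K_{p_i}$. The differences $L_l-l\sum c_iK_{p_i}$ are bounded in $\mathsf N$. So there is an ample divisor $A'$ such that $L_l+A'$ is in the interior of $\mathsf P$ for all $l>0$. This divisor is then the push-forward of a big integral divisor on $Y$. Hence $L_l+A'+\pi_*H$ has a non-zero section. Choose $A$ ample such that $A-A'-\pi_*H$ has a non-zero section. Since $\sO_X(L_l)\subseteq\Omega_X^{[\otimes m_l]}$ with $m_l\to\infty$, we get (1).
\end{proof}

\subsection{Nef divisors on rationally connected threefolds}\label{nef}

A nef divisor on a rationally connected variety need not have an effective multiple. The next proposition repairs this with the divisors $K_p$. Using the MMP to pass a nef divisor to the base of a Mori fibration is a familiar device in non-vanishing problems (compare \cite{HL20}).

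\begin{prop}\label{nefprop}
Let $Y$ be a smooth rationally connected variety of dimension at most $3$, and let $P$ be a nef $\Q$-divisor on $Y$. Then there are finitely many rational fibrations $q_i$ on $Y$, with bases of positive dimension, and rational numbers $c_i\geqslant0$, such that $P+\sum c_iK_{q_i}\succeq0$.
\end{prop}

\begin{proof}
We use induction on $n=\dim Y$, the case $n=0$ being trivial. We construct a $K_Y$-MMP $Y=Y_0\rat Y_1\rat\cdots$ and nef $\Q$-divisors $P_j$ on $Y_j$, with $P_0=P$.

The variety $Y_j$ is $\Q$-factorial, terminal and rationally connected, so $K_{Y_j}$ is not nef. Every $K_{Y_j}$-negative extremal ray is spanned by a curve $C$ with $0<-K_{Y_j}\cdot C\leqslant2n$. The ratios $P_j\cdot C/(-K_{Y_j}\cdot C)$ are therefore non-negative rational numbers with bounded denominators. Let $s_j$ be the smallest one, attained on a ray $R_j$. By the cone theorem, $P_j+s_jK_{Y_j}$ is nef. It is trivial on $R_j$. So it is $\Q$-linearly equivalent to the pull-back of a nef $\Q$-Cartier divisor under the contraction of $R_j$. If this contraction is birational, let $Y_{j+1}$ be its image or its flip, and let $P_{j+1}$ be the transform of $P_j+s_jK_{Y_j}$. Then $P_{j+1}$ is nef, and these two divisors have the same pull-back to a common resolution.

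Since $n\leqslant3$, the process stops with a Mori fibration $g:Y_l\to Z$. We have $P_l+s_lK_{Y_l}\sim_\Q g^*P_Z$ with $P_Z$ nef. On a common resolution, the pull-back of $K_Y$ is at least that of each $K_{Y_j}$. Replace $Z$ by a smooth higher model adapted to $q:Y\rat Z$, and $P_Z$ by its pull-back. With $s=\sum s_j$, we obtain
\[P+sK_Y\succeq q^*P_Z.\]
The variety $Z$ is rationally connected and $\dim Z<n$. By induction, $P_Z+\sum c_iK_{r_i}\succeq0$ for some rational fibrations $r_i$ on $Z$. Lemma \ref{pullback} gives $P+sK_Y+\sum c_iK_{r_i\circ q}\succeq0$. As $K_Y=K_{\mathrm{id}}$, we are done.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first pass from tensors to determinants. The argument goes back to \cite{Bog78} and \cite{RR84}, and it works in any dimension.

\begin{lemma}\label{flag}
Let $L$ be a Weil divisor on a variety $X$ such that $\sO_X(L)$ embeds in $\Omega_X^{[\otimes m]}$, with $m>0$. Then there are non-zero saturated subsheaves $\sN_i\subseteq\Omega_X^{[1]}$, integers $b_i\geqslant0$, not all zero, and an integer $d>0$, such that $dL\preceq\sum b_i\det\sN_i$.
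\end{lemma}

\begin{proof}
Let $V$ be the generic fiber of $\Omega^1_X$, a vector space over $\C(X)$. The embedding gives a non-zero vector $\sigma\in V^{\otimes m}$. It is unstable for $\mathrm{GL}(V)$, because the scalars act with weight $m>0$.

By Kempf's theorem \cite[Thm. 4.2]{Kem78}, $\sigma$ has an optimal destabilizing one-parameter subgroup defined over $\C(X)$. Let $V=V_1\oplus\dots\oplus V_k$ be its weight decomposition, with weights $a_1>\dots>a_k$. Let $\sigma_w\in(V^{\otimes m})_w$ be the non-zero component of $\sigma$ of lowest weight. By \cite[Prop. 1.12]{RR84}, $\sigma_w$ is semistable for $\prod\mathrm{GL}(V_i)$, after twisting by a positive rational multiple of the character dual to this subgroup. That is, there are positive integers $s,d$ and an equivariant homogeneous polynomial map of degree $d$
\[f:(V^{\otimes m})_w\to\bigotimes_i(\det V_i)^{\otimes sa_i}\qquad\text{with }f(\sigma_w)\neq0.\]
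In bases of the $V_i$, the space of such maps is defined over $\Q$. So we may take $f$ with rational coefficients. The target of $f$ is a quotient of a polynomial representation of degree $md$. Hence the $a_i$ are non-negative and not all zero.

Let $\sN_i$ be the saturated subsheaf with generic fiber $V_1\oplus\dots\oplus V_i$. On a big open subset of $X$, these sheaves form a flag of subbundles of $\Omega_X^1$. The tensors of weight at least $w$ depend only on this flag. They form a subbundle, which contains the image of $\sO_X(L)$. We project to the quotient of weight $w$ and apply $f$. This gives a non-zero morphism
\[\sO_X(dL)\to\bigotimes_i\det(\sN_i/\sN_{i-1})^{\otimes sa_i}\]
on the big open subset. The lemma follows with $b_i=s(a_i-a_{i+1})$, where $a_{k+1}=0$.
\end{proof}

From now on, $X$ is a normal projective rationally connected threefold. Call \emph{fibration divisor} any non-empty finite sum $\sum c_iK_{p_i}$, where the $c_i$ are positive rational numbers and the $p_i$ are rational fibrations on $X$ with bases of positive dimension.

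\begin{prop}\label{dominate}
For every non-zero saturated subsheaf $\sN\subseteq\Omega_X^{[1]}$, there is a fibration divisor $D$ such that $\det\sN\preceq D$.
\end{prop}

\begin{proof}
Suppose first that $\sN$ is not the conormal sheaf of a foliation. Since $\dim X=3$, it has rank one, and $\theta\wedge \mathrm d\theta\neq0$ for a local generator $\theta$. We have $(h\theta)\wedge \mathrm d(h\theta)=h^2\theta\wedge \mathrm d\theta$. So we get a non-zero morphism $\sN^{[\otimes2]}\to\sO_X(K_X)$, and
\begin{equation}\label{contact}
2\det\sN\preceq K_X.
\end{equation}
We take $D=\frac12K_X$.

Suppose now that $\sN$ is the conormal sheaf of a foliation. Write this foliation as the pull-back of a purely transcendental foliation $\sG$ by a rational fibration $p:X\rat Z$. We choose $Z$ smooth and adapted. We have $\dim Z-\operatorname{rank}\sG=\operatorname{rank}\sN>0$. If $\sG=0$, then $\det\sN=K_p$. Otherwise, Theorem \ref{folmmp} gives $\mu:W\to Z$ and a nef $\Q$-divisor $P$ with $\mu_*P\preceq K_\sG$. The variety $W$ is rationally connected. We apply Proposition \ref{nefprop} to $P$ and push forward to $Z$. This yields
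\[K_\sG+\sum c_iK_{q_i}\succeq0\]
for some rational fibrations $q_i$ on $Z$ and some $c_i\geqslant0$. By Lemma \ref{pullback}, we have $p^*K_\sG\preceq K_p-\det\sN$ and $p^*K_{q_i}\preceq K_{q_i\circ p}$. Hence
\[\det\sN\preceq K_p+\sum c_iK_{q_i\circ p}.\qedhere\]
\end{proof}

\begin{lemma}\label{tower}
For every fibration divisor $D$, there are an integer $k>0$ and a tower divisor $D'$ such that $kD\preceq D'$.
\end{lemma}

\begin{proof}
Write a multiple of $D$ as $\sum\det\sN_i$, for a non-empty list of non-zero algebraic subsheaves in which each proper subsheaf of $\Omega_X^{[1]}$ occurs an even number of times. Suppose that the list has two members $\sN$ and $\sN'$, neither of which contains the other. Let $\sM=\sN\cap\sN'$, and let $\sN''$ be the saturation of $\sN+\sN'$. The exact sequence $0\to\sM\to\sN\oplus\sN'\to\sN+\sN'\to0$ gives
\[\det\sN+\det\sN'\preceq\det\sM+\det\sN''.\]
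The sheaf $\sN''$ is algebraic: it corresponds to the algebraic closure in $\C(X)$ of the compositum of the two subfields. We replace two copies of $\sN$ and two copies of $\sN'$ by two copies of $\sN''$, together with the following sheaves.
\begin{enumerate}
\item If $\sM=0$, we add nothing. In the other cases, $\sN$ and $\sN'$ have rank two, $\sN''=\Omega_X^{[1]}$, and $\sM$ has rank one.
\item If $\sM$ is not the conormal sheaf of a foliation, we add one copy of $\Omega_X^{[1]}$, using \eqref{contact}.
\item If $\sM$ is the conormal sheaf of a foliation, we add two copies of $\sM$. This sheaf is algebraic. Indeed, the foliation is the pull-back of a purely transcendental one by a rational fibration $q$. The general fibers of the fibrations defining $\sN$ and $\sN'$ are tangent to it, so $q$ contracts them. They have independent tangent directions at a general point. Hence the fibers of $q$ have dimension two, and $\sM=\sN_q$.
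\end{enumerate}
This operation does not decrease the sum of the determinants with respect to $\preceq$. It preserves the parity condition, keeps the list non-empty, and reduces the number of proper subsheaves in the list, counted with repetition. After finitely many steps the list is totally ordered by inclusion.

The corresponding subfields of $\C(X)$ then form a chain. We complete it to a chain of subfields of transcendence degrees $1$, $2$ and $3$, each algebraically closed in $\C(X)$. The first is the function field of $\p^1$, since $X$ is rationally connected. The sum of the determinants is a tower divisor for this chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sO_X(L)$ embeds in $\Omega_X^{[\otimes m]}$. By Lemma \ref{flag} and Proposition \ref{dominate}, we have $L\preceq D_0$ for some fibration divisor $D_0$. By Lemma \ref{tower}, we have $kL\preceq D$ for some tower divisor $D$ and some integer $k>0$. After multiplying $D$ and $k$ by the same positive integer, $D-kL$ is linearly equivalent to an effective divisor. This is the last assertion of the theorem. For $L=0$, it shows that (1) implies (2).

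Condition (2) gives (3) with $P=0$. Finally, assume (3), so that $\pi_*P\preceq D$ for a tower divisor $D$. We apply Proposition \ref{nefprop} to $P$ and push forward to $X$. We obtain $D+\sum c_iK_{q_i}\succeq0$ with $c_i\geqslant0$. By Lemma \ref{easy}, $X$ carries non-zero pluri-forms.
\end{proof}

\end{document}
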